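\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\hN}{\widehat N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{A short proof of a degree condition for super-cyclic bigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A bipartite graph with parts $X$ and $Y$ is \emph{super-cyclic} if every set of at least three vertices of $X$ is the intersection of $X$ with a cycle. Kostochka, Lavrov, Luo and Zirlin gave two necessary conditions for this property and proved them sufficient when all degrees in $X$ are at least $\max\{|X|,\frac{|Y|+10}{4}\}$. We give a short proof of their theorem, with $10$ lowered to $8$. The only outside result used is Hall's theorem on distinct representatives.

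The method also gives a short proof that the two conditions suffice when $|X|\le 6$. Through incidence graphs, both results carry over to Berge cycles in hypergraphs.
\end{abstract}

\section{Introduction}

\subsection{Cycles through one part of a bipartite graph}

An \emph{$(X,Y)$-bigraph} is a bipartite graph whose parts, in this order, are $X$ and $Y$. We write $\cG(n,m,\delta)$ for the family of $(X,Y)$-bigraphs in which $|X|=n$, $|Y|=m$, and all vertices of $X$ have degree at least $\delta$. A cycle $C$ is \emph{based on} the set $V(C)\cap X$.

Let $G\in\cG(n,m,\delta)$ with $\delta\ge n\ge2$. By a 1981 theorem of Jackson~\cite{J}, $G$ has a cycle based on $X$ if $m\le 2\delta-2$. Higher connectivity allows larger $m$. Kostochka, Luo and Zirlin~\cite{KLZ} confirmed Jackson's conjecture that $m\le3\delta-5$ suffices for $2$-connected $G$, and Kostochka, Lavrov, Luo and Zirlin~\cite{KLLZ3} showed that $m\le4\delta-10$ suffices for $3$-connected $G$. A recent preprint of Gao~\cite{Gao} extends this to $m<(k+1)\delta-k^2$ for $k$-connected $G$, for every $k\ge3$.

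\subsection{Super-cyclic bigraphs and super-pancyclic hypergraphs}

An $(X,Y)$-bigraph $G$ is \emph{$k$-cyclic} if it has a cycle based on each $k$-element subset of $X$, and \emph{super-cyclic} if this holds for all $k\ge3$. The \emph{super-neighborhood} $\hN(A)$ of a set $A\subseteq X$ consists of the vertices with at least two neighbors in $A$. A cycle based on $A$ lies in $G[A\cup\hN(A)]$, and each remaining vertex of that graph has two neighbors on the cycle. So a super-cyclic bigraph has the following property:
\begin{equation}\label{snp}
|\hN(A)|\ge|A|\ \text{ and }\ G[A\cup\hN(A)]\text{ is $2$-connected, whenever $A\subseteq X$ and $|A|\ge3$.}
\end{equation}

\begin{conj}[Kostochka, Lavrov, Luo and Zirlin~\cite{KLLZ}]\label{conj}
Property~\eqref{snp} characterizes the super-cyclic bigraphs.
\end{conj}

This was proved for $|X|\le6$ in~\cite{KLLZ}, and for $|X|=7$ by Chen, Lavrov, Ma, Su and Vandenbussche~\cite{CLMSV}. For graphs in $\cG(n,m,\delta)$ with $\delta\ge n$, it was proved in~\cite{KLZ} when $m\le3\delta-5$. The main theorem of~\cite{KLLZ} widens this range.

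\begin{thm}[\cite{KLLZ}]\label{old}
For $\delta\ge\max\{n,\frac{m+10}{4}\}$, every graph in $\cG(n,m,\delta)$ with property~\eqref{snp} is super-cyclic.
\end{thm}

Since~\eqref{snp} does not force $3$-connectivity, Theorem~\ref{old} is not a special case of the results of~\cite{KLLZ3,Gao}. We give a short proof of it in a slightly stronger form.

\begin{thm}\label{main}
For $\delta\ge\max\{n,\frac{m+8}{4}\}$, every graph in $\cG(n,m,\delta)$ with property~\eqref{snp} is super-cyclic.
\end{thm}

The \emph{incidence graph} of a hypergraph $\cH$ is the $(V(\cH),E(\cH))$-bigraph in which each vertex is joined to the edges containing it. Its cycles correspond to the Berge cycles of $\cH$, and $\cH$ is called \emph{super-pancyclic} when its incidence graph is super-cyclic.

\begin{cor}[Theorem~\ref{main} for hypergraphs]
A hypergraph with $n$ vertices, $m$ edges and minimum degree at least $\max\{n,\frac{m+8}{4}\}$ is super-pancyclic if and only if its incidence graph has property~\eqref{snp}.
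\end{cor}

One more lemma, which is not needed for Theorem~\ref{main}, recovers the small cases of Conjecture~\ref{conj} treated in~\cite{KLLZ}. It also gives a better bound when $\delta>n$.

\begin{thm}[\cite{KLLZ}]\label{small}
Every bigraph with property~\eqref{snp} is $k$-cyclic for $3\le k\le6$.
\end{thm}

\begin{thm}\label{five}
For $\delta\ge\max\{n+1,\frac{m+15}{5}\}$, every graph in $\cG(n,m,\delta)$ with property~\eqref{snp} is super-cyclic.
\end{thm}

Our setup comes from~\cite{KLLZ}. In a minimal counterexample, take a vertex $x\in X$, a cycle $C$ based on $X-x$, and a fan of $t$ paths from $x$ to $C$, with $t$ as large as possible. Then $x$ and the $t$ vertices of $X$ that follow the ends of the fan have pairwise disjoint neighborhoods outside $C$. This is a form of the classical successor argument used by Chv\'atal and Erd\H os~\cite{CE}. It appears in~\cite{KLLZ}, as does the inequality $t\le |X|-3$, and we prove both below.

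The difficulty is to bound the number of neighbors that these $t+1$ vertices have on $C$. In~\cite{KLLZ}, as in~\cite{KLLZ3,Gao}, this is done by studying crossing chords. Our new step is Lemma~\ref{key}: \emph{no vertex $v\in X$ has more than $t$ neighbors on $C$}. The reason is that these neighbors can be matched into $X-v$, so they yield a fan from $v$ to a cycle based on $X-v$, and that cycle need not be related to $C$. The resulting count works as soon as $t\ge3$. This removes the need for the crossing lemmas, the saturated bigraphs, the analysis of $2$-cuts, and the cases $4\le|X|\le6$, all of which enter the proof in~\cite{KLLZ}.

Call an $(X,Y)$-bigraph $G$ with $|X|\ge3$ \emph{critical} if
\begin{enumerate}
\item[(a)] $G$ has property~\eqref{snp} and no cycle based on $X$, and
\item[(b)] $G$ has a cycle based on each proper subset of $X$ of size at least $3$.
\end{enumerate}
This is the notion from~\cite{KLLZ}, except that we allow vertices of degree at most $1$ in $Y$. If $G$ has property~\eqref{snp} and $X'\subseteq X$ is a smallest set of at least three vertices on which no cycle is based, then $G[X'\cup Y]$ is critical.

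Section~\ref{sec:crit} contains the lemmas on critical bigraphs. Section~\ref{sec:small} proves Theorem~\ref{small}, and Section~\ref{sec:deg} proves Theorems~\ref{main} and~\ref{five}. A reader interested only in Theorem~\ref{main} can skip Section~\ref{sec:small}.

\section{Stars in critical bigraphs}\label{sec:crit}

In this section and the next, $G$ is a critical $(X,Y)$-bigraph, $n=|X|$, and $H=G[X\cup\hN(X)]$.

An \emph{$s$-star} with \emph{center} $x\in X$ is a set of $s$ paths of length two that start at $x$ and are otherwise disjoint. Their vertices in $Y$ are the \emph{middle vertices} of the star. Let $t$ be the largest $s$ for which $G$ has an $s$-star, with any center in $X$.

For distinct $x,u,v\in X$ we have
\begin{equation}\label{triple}
N(x)\cap N(u)\ne\emptyset\qquad\text{and}\qquad |N(x)\cap(N(u)\cup N(v))|\ge2.
\end{equation}
Indeed, in the $2$-connected graph that~\eqref{snp} gives for $\{x,u,v\}$, the vertex $v$ does not separate $x$ from $u$, and $x$ has degree at least $2$.

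We use Hall's theorem~\cite{Hall}: a finite family of sets has distinct representatives if, for every $r$, any $r$ of the sets together contain at least $r$ elements.

\begin{lemma}\label{three}
Every $x\in X$ with $d_H(x)\ge3$ is the center of a $3$-star, and there is such an $x$. In particular, $t\ge3$ and $n\ge4$.
\end{lemma}

\begin{proof}
Suppose $n=3$. The three sets $N(u)\cap N(v)$, for distinct $u,v\in X$, have union $\hN(X)$, which has size at least $3$. By~\eqref{triple} and Hall's theorem they have distinct representatives, giving a cycle based on $X$. Hence $n\ge4$.

If $d_H(x)\ge3$, we can therefore choose distinct $u_1,u_2,u_3\in X-x$ whose neighborhoods together contain at least three neighbors of $x$. By~\eqref{triple} and Hall's theorem, the sets $N(x)\cap N(u_i)$ have distinct representatives, giving a $3$-star with center $x$.

If no such $x$ exists, then $H$ has at most $2n$ edges. By~\eqref{snp}, $H$ is $2$-connected and has at least $2n$ vertices. So $H$ is a cycle based on $X$, a contradiction.
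\end{proof}

Let $S$ be any $t$-star and let $x$ be its center. Among the cycles based on $X-x$, let
\[
C=x_1y_1x_2y_2\ldots x_\ell y_\ell x_1\qquad(\ell=n-1,\text{ indices modulo }\ell)
\]
be any one containing as many middle vertices of $S$ as possible. Put $B=\{y_1,\ldots,y_\ell\}$. We write $C[u,v]$ and $C^-[u,v]$ for the paths from $u$ to $v$ that follow $C$ forward and backward, respectively.

Give each path $xbv$ of $S$ an \emph{index} $i$, defined by $b=y_i$ if $b\in B$, and by $v=x_i$ if $b\notin B$. In both cases $b$ is adjacent to $x_i$. Two paths with the same index $i$ would have middle vertices $y_i$ and $b\notin B$, and replacing the edge $x_iy_i$ of $C$ by $x_ibxy_i$ would give a cycle based on $X$. So the set $I$ of indices has size $t$. For $i\in I$, let $b_i$ be the middle vertex of the path with index $i$; thus $b_i=y_i$ or $b_i\notin B$. Define
\[
A=\{x\}\cup\{x_{i+1}: i\in I\},\qquad\text{so that }|A|=t+1.
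\]

\begin{lemma}\label{disjoint}
We have $\hN(A)\subseteq B$. Moreover, if $i\in I$ and $b_i\ne y_i$, then $y_i\notin\hN(A)$.
\end{lemma}

\begin{proof}
Any two vertices of $A$ are the ends of one of the paths
\[
P_i=x\,b_i\,C^-[x_i,x_{i+1}],\qquad
P_{ij}=C[x_{i+1},x_j]\,b_j\,x\,b_i\,C^-[x_i,x_{j+1}]\qquad(i,j\in I,\ i\ne j).
\]
Each of these paths contains $X$. As no cycle is based on $X$, each of them also contains all common neighbors of its ends.

Suppose two vertices of $A$ have a common neighbor $y\notin B$. Since $y$ lies on their path, $y=b_i$ for some $i\in I$ such that $x_{i+1}$ is one of the two vertices. Then $b_i$ is adjacent to both $x_i$ and $x_{i+1}$, so it can replace $y_i$ in $C$. Since the indices are distinct, $y_i$ is not a middle vertex of $S$, and this contradicts the choice of $C$.

If $b_i\ne y_i$, then $y_i$ is a neighbor of $x_{i+1}$ that lies neither on $P_i$ nor on any $P_{ij}$. So it has no other neighbor in $A$.
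\end{proof}

\begin{lemma}\label{key}
Every $v\in X$ has at most $t$ neighbors in $B$.
\end{lemma}

\begin{proof}
By~\eqref{snp}, $x$ has a neighbor in $\hN(A)\subseteq B$, say $y_j$. The path $P=x\,y_j\,C^-[x_j,x_{j+1}]$ has vertex set $X\cup B$ and both ends in $X$. For $y\in B$, let $f(y)$ be the vertex that follows $y$ when we walk along $P$ away from $v$. Then $f$ is an injection from $B$ to $X-v$. Hence the paths $v\,y\,f(y)$ with $y\in N(v)\cap B$ form a star with center $v$, and there are at most $t$ of them.
\end{proof}

\begin{lemma}\label{upper}
$t\le n-3$.
\end{lemma}

\begin{proof}
Otherwise~\eqref{snp} and Lemma~\ref{disjoint} give $\ell\le t+1=|A|\le|\hN(A)|\le|B|=\ell$. Thus $t=\ell-1$ and $\hN(A)=B$. By the second part of Lemma~\ref{disjoint}, all middle vertices of $S$ lie on $C$, and we may take them to be $y_1,\ldots,y_{\ell-1}$. Then $A=X-x_1$, so
\begin{equation}\label{tight}
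\hN(X-x_1)=B.
\end{equation}
The same argument for $C$ traversed backward gives $\hN(X-x_\ell)=B$.

Since $|\hN(X)|\ge n>|B|$, there is a vertex $y\in\hN(X)-B$. It lies in neither $\hN(X-x_1)$ nor $\hN(X-x_\ell)$, so it is adjacent to both $x_1$ and $x_\ell$. Replace $y_\ell$ by $y$ in $C$. The new cycle still contains all middle vertices of $S$ and defines the same set $A$. Lemma~\ref{disjoint} for this cycle gives $y_\ell\notin\hN(X-x_1)$, contradicting~\eqref{tight}.
\end{proof}

\section{$k$-cyclic graphs for $k\le6$}\label{sec:small}

Lemmas~\ref{three} and~\ref{upper} already show that $n\ge6$. To exclude $n=6$, we raise the lower bound on $t$.

\begin{lemma}\label{four}
$t\ge4$.
\end{lemma}

\begin{proof}
Suppose $t=3$. We claim that every $x\in X$ has at most three neighbors in $H$, each of degree at least $3$. Since $H$ is $2$-connected, there are two cases.

\textbf{Case 1:} $d_H(x)=2$. By~\eqref{triple}, each neighbor of $x$ in $H$ is adjacent to at least one of any two vertices of $X-x$. So its degree is at least $n-1\ge3$.

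\textbf{Case 2:} $d_H(x)\ge3$. By Lemma~\ref{three}, we may take the star $S$ of Section~\ref{sec:crit} to have center $x$. Write $I=\{i,j,k\}$, and suppose $b_k\ne y_k$. By Lemma~\ref{disjoint}, neither $b_k$ nor $y_k$ is in $\hN(A)$, so neither is adjacent to $x_{i+1}$ or $x_{j+1}$. In particular, $x_k\notin\{x_{i+1},x_{j+1}\}$. A cycle based on $\{x_k,x_{i+1},x_{j+1}\}$ contains a $2$-star with center $x_k$, and the paths $x_kb_kx$ and $x_ky_kx_{k+1}$ extend it to a $4$-star, a contradiction. By symmetry, the middle vertices of $S$ are $y_i,y_j,y_k$. Each of them is adjacent to $x$ and to two vertices of $C$.

Suppose $x$ has a fourth neighbor $y$ in $H$. Then $y$ is adjacent to some $x_h$ with $h\notin I$. This is clear if $y\in B$. If $y\notin B$, then any neighbor $x_h$ of $y$ will do, since for $h\in I$ we could replace the edge $x_hy_h$ of $C$ by $x_hyxy_h$. Now $xy_ix_i$, $xy_jx_j$, $xy_kx_k$ and $xyx_h$ form a $4$-star. This proves the claim.

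The claim and~\eqref{snp} give $3n\ge|E(H)|\ge3|\hN(X)|\ge3n$, so $H$ is $3$-regular. We finish with a pigeonhole observation also used in~\cite{CLMSV}. Fix $x\in X$. By $3$-regularity, the sets $N(x)\cap N(u)$ with $u\in X-x$ are subsets of a $3$-element set, and their sizes add up to $6$. By~\eqref{triple}, none is empty and no two are the same singleton. So their sizes add up to at least $2(n-1)-3\ge7$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{small}]
A counterexample would contain a critical $(X',Y)$-bigraph with $|X'|\le6$. But Lemmas~\ref{upper} and~\ref{four} give $|X'|\ge t+3\ge7$.
\end{proof}

\section{Bigraphs of large minimum degree}\label{sec:deg}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\delta\ge n$ and that $G\in\cG(n,m,\delta)$ has property~\eqref{snp} but is not super-cyclic. Deleting vertices of $X$ changes neither $m$ nor the remaining degrees in $X$, so we may assume that $G$ is critical. Let $t$, $A$ and $B$ be as in Section~\ref{sec:crit}.

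The $t+1$ sets $N(v)-B$ with $v\in A$ are pairwise disjoint by Lemma~\ref{disjoint}, and each has size at least $\delta-t$ by Lemma~\ref{key}. Also $|B|=n-1\ge t+2$ by Lemma~\ref{upper}. Therefore
\begin{equation}\label{count}
m\ \ge\ t+2+(t+1)(\delta-t)\ =\ \delta+2+t(\delta-t).
\end{equation}
By Lemmas~\ref{three} and~\ref{upper}, $3\le t\le n-3\le\delta-3$, so $t(\delta-t)\ge3(\delta-3)$. Hence $m\ge4\delta-7$, contrary to $\delta\ge\frac{m+8}{4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{five}]
As above, a counterexample may be assumed critical, and then it satisfies~\eqref{count}. By Lemmas~\ref{upper} and~\ref{four}, $4\le t\le n-3\le\delta-4$. Hence $m\ge\delta+2+4(\delta-4)=5\delta-14$, contrary to $\delta\ge\frac{m+15}{5}$.
\end{proof}

\end{document}
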